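\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\ori}{\mathrm{o}}
\newcommand{\iu}{\mathrm{i}}

\begin{document}

\title[Classical and monotone cumulants]{Classical and monotone cumulants:\\ the missing relation and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard and Patras related monotone, free, and boolean cumulants by means of the pre-Lie Magnus expansion. Their theorem is strengthened in two directions. First, it is extended to classical cumulants, which are obtained from monotone ones by a polynomial flow. The coefficients of this relation, left open by Arizmendi, Hasebe, Lehner and Vargas, are determined for all set partitions by a cancellation-free formula. Second, the Magnus relation is made quantitative. The supremum of the $n$-th monotone cumulant over all contractions is shown to be asymptotic to $(e^{2\pi}+(-1)^ne^{-2\pi})(n-2)!/(2\pi)^{n-2}$. The exact asymptotics are also found for self-adjoint contractions and for probability measures on $[-1,1]$.
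\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Classical, free, boolean and monotone independence each come with a family of cumulants. Any one of these families determines the other three, so there are twelve transition formulas. Ebrahimi-Fard and Patras \cite{EP} showed that the six which do not involve classical cumulants have a common origin. The monotone, free and boolean cumulants $\rho,\kappa,\beta$ are three logarithms of one character, and they satisfy $\rho=\Omega'(\kappa)=-\Omega'(-\beta)$, where $\Omega'$ is the pre-Lie Magnus expansion.

Explicit coefficients are known for eleven of the twelve formulas. They are due to Lehner \cite{Lehner}, Belinschi and Nica \cite{BN}, Josuat-Verg\`es \cite{JV}, Arizmendi, Hasebe, Lehner and Vargas \cite{AHLV}, and Celestino, Ebrahimi-Fard, Patras and Perales \cite{CEPP}. The last authors evaluated $\Omega'$ in terms of Murua's coefficients \cite{Murua} (see also \cite{CP}), and substituting Lehner's formula into theirs gives monotone cumulants in terms of classical ones. The twelfth formula should express classical cumulants in terms of monotone ones. It was left open in \cite{AHLV}, where Theorem 1.7 gives its coefficients for reducible partitions, for partitions without nestings, and for non-crossing partitions of depth at most two. Recently Gao and Li \cite{GL} placed classical cumulants in the Hopf algebra of \cite{EP}. They obtain this transition as a composite of maps, one of which is inverted recursively.

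Our first result, Theorem \ref{thm:main}, adds classical cumulants to the theorem of \cite{EP} and determines the missing coefficients for all partitions. Up to the sign $(-1)^{|\pi|-1}$, the coefficient of $\pi$ is the mean number of acyclic orientations with a prescribed unique source of a random graph on the blocks of $\pi$. It is non-zero exactly when $\pi$ is irreducible, and we bound it sharply from both sides. Reading cumulants as linear coefficients of convolution powers goes back to Hasebe and Saigo \cite{HS1,HS2}. The appearance of acyclic orientations in a logarithm is familiar from cluster expansions \cite{SS}, and it was used for a fixed graph in \cite{JV,AHLV}. The new point is that monotonicity of an ordered partition is itself a condition on pairs of blocks.

Our second result concerns the size of the Magnus relation. Boolean and free cumulants of contractions are bounded by $1$ and $4^n$ respectively. Theorem \ref{thm:growth} gives the optimal bound for monotone cumulants. It is factorial, and we determine it including the leading constant. For one compactly supported law, the monotone cumulants are, up to sign, the coefficients of the iterative logarithm of the reciprocal Cauchy transform. The divergence of iterative logarithms is a classical subject \cite{Baker,Ecalle}. That theory deals with one germ at a time, and we do not use it. We know of no earlier sharp bound which is uniform in the law or covers several variables.

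\medskip

Section \ref{sec:cumulants} expresses two kinds of convolution powers through order polynomials and chromatic polynomials. Section \ref{sec:linear} studies the linear coefficients of these polynomials. The relation between classical and monotone cumulants is proved in Section \ref{sec:relations}, and the optimal bounds in Section \ref{sec:growth}.

\section{Cumulants and convolution powers}
\label{sec:cumulants}

Let $(A,\phi)$ be a non-commutative probability space over a field $k$ of characteristic zero. Put $T(A)=\bigoplus_{n>0}A^{\otimes n}$, and let $g(A)$ be the space of linear forms on $T(A)$. Tensors are written as words $w=a_1\cdots a_n$, and $\phi(w)$ is the value of $\phi$ on the product of the letters. For $S\subseteq[n]$, the corresponding subword is $a_S$. For $\alpha\in g(A)$ and a family $\pi$ of disjoint non-empty subsets of $[n]$, we set $\alpha_\pi(w):=\prod_{V\in\pi}\alpha(a_V)$. Until Section \ref{sec:growth} the product of $A$ plays no further role, and $\phi$ may be any linear form on words with value $1$ on the empty word.

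We write $\Part_n$, $\NC_n$ and $\mathcal B_n$ for the sets of all, non-crossing and interval partitions of $[n]$. A partition is \emph{irreducible} if no $[i]$ with $0<i<n$ is a union of blocks. This is indicated by a superscript $irr$.

The \emph{hull} of a block $W$ is the interval $[\min W,\max W]$. Another block $V$ \emph{enters} $W$ if it meets the hull of $W$. For two distinct blocks there are three possibilities.
\begin{itemize}
\item Neither enters the other. Then their hulls are disjoint.
\item $V$ enters $W$, but $W$ does not enter $V$. Then $V$ lies between two consecutive elements of $W$, and we say that $V$ is \emph{nested} in $W$.
\item Each enters the other. This means that the blocks cross.
\end{itemize}
Nesting is a strict partial order. A block is \emph{outer} if it is nested in no other block, and \emph{inner} otherwise. For $\pi\in\NC_n$, nesting defines a forest $\tau(\pi)$ whose roots are the outer blocks. It is a tree exactly when $\pi$ is irreducible.

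An \emph{ordering} of $\pi$ is a bijection $\lambda:\pi\to[|\pi|]$. The pair $(\pi,\lambda)$ is a \emph{monotone partition} if $\pi$ is non-crossing and $\lambda(V)>\lambda(W)$ whenever $V$ is nested in $W$. The classical, free, boolean and monotone cumulants $c,\kappa,\beta,\rho\in g(A)$ are defined by
\begin{equation}
\label{mc}
\phi(w)=\sum_{\pi\in\Part_n}c_\pi(w)=\sum_{\pi\in\NC_n}\kappa_\pi(w)
=\sum_{\pi\in\mathcal B_n}\beta_\pi(w)
=\sum_{(\pi,\lambda)\ \mathrm{monotone}}\frac{\rho_\pi(w)}{|\pi|!}.
\end{equation}
We also write $h_n(a_1,\ldots,a_n):=\rho(a_1\cdots a_n)$.

In \cite{EP}, $\phi$ is extended to a character $\Phi$ of the double tensor algebra, whose elements are written $w_1|\cdots|w_l$. Elements of $g(A)$ are extended to infinitesimal characters, which vanish on the unit and on products. Convolution is given on words by
\begin{equation}
\label{conv}
(F*F')(w)=\sum_{S\subseteq[n]}F(a_S)\,F'(a_{J_1}|\cdots|a_{J_l}),
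\end{equation}
where $J_1,\ldots,J_l$ are the maximal intervals of $[n]\setminus S$. The half-shuffles of $*$ define a pre-Lie product $\rhd$ on $g(A)$. Let
$$
W(\alpha)=\alpha+\tfrac1{2!}\,\alpha\rhd\alpha+\tfrac1{3!}\,\alpha\rhd(\alpha\rhd\alpha)+\cdots.
$$
Its compositional inverse is the pre-Lie Magnus expansion $\Omega'$.

\begin{thm}\cite{EP}\label{thm:EP}
One has $\Phi=\exp^*(\rho)$ and $\rho=\Omega'(\kappa)=-\Omega'(-\beta)$.
\end{thm}

\subsection{Monotone powers and order polynomials}

For a rooted forest $t$, let $P_t(s)$ be the number of maps from its vertices to $[s]$ that increase strictly away from the roots. This is multiplicative over the trees of the forest. If $t$ is a tree with branches $t_1,\ldots,t_m$, then choosing the value at the root gives
\begin{equation}
\label{orderrec}
P_t=\mathsf S(P_{t_1}\cdots P_{t_m}),\qquad (\mathsf Sf)(s):=\sum_{y=0}^{s-1}f(y).
\end{equation}
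In terms of the Bernoulli numbers, with $B_1=-1/2$,
\begin{equation}
\label{faulhaber}
\mathsf S(x^j)=\sum_{i=1}^{j+1}\frac{j!}{i!}\,\frac{B_{j+1-i}}{(j+1-i)!}\,x^i.
\end{equation}
Hence $P_t$ is a polynomial vanishing at $0$. Murua's coefficient of the tree $t$ is $\omega(t):=P_t'(0)$; see \cite{Murua,WZ}. For a root with $j$ leaves attached, $\omega(t)=B_j$.

The relation $\rho=-\Omega'(-\beta)$ has the following explicit form. We include a short proof in order to fix the signs.

\begin{prop}\cite{CEPP}\label{prop:CEPP}
For $w=a_1\cdots a_n$,
\begin{equation}
\label{magnus}
\rho(w)=\sum_{\pi\in\NC_n^{irr}}\omega(\tau(\pi))\,\beta_\pi(w).
\end{equation}
\end{prop}

\begin{proof}
We claim that $\Phi^{*s}(w)=\sum_{\pi\in\NC_n}P_{\tau(\pi)}(s)\beta_\pi(w)$ for $s\geq1$. For $s=1$ this is \eqref{mc}. By induction and \eqref{conv}, $(\Phi*\Phi^{*s})(w)$ is a sum over a set $S$, an interval partition of $S$, and non-crossing partitions of the $J_i$ with strictly increasing labels in $\{2,\ldots,s+1\}$. Giving the label $1$ to the blocks of $S$ produces a non-crossing partition of $[n]$ with strictly increasing labels in $[s+1]$.

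Conversely, in such a partition the blocks labelled $1$ are outer and enter no other block. They therefore form an interval partition of their union $S$, and every other block lies in a single $J_i$. This proves the claim.

Now compare the coefficients of $s$, using $\Phi^{*s}=\exp^*(s\rho)$. A forest with two or more trees contributes a multiple of $s^2$, so only irreducible partitions remain.
\end{proof}

\subsection{Classical powers and chromatic polynomials}

Linear forms on words, the empty word included, also carry the commutative and associative product
$$
(f\circledast f')(w):=\sum_{S\subseteq[n]}f(a_S)f'(a_{[n]\setminus S}).
$$
The first identity in \eqref{mc} says that $\phi=\exp^\circledast(c)$.

\begin{defn}
Let $\lambda$ be an ordering of a partition $\pi$. The graph $G(\pi,\lambda)$ has the blocks of $\pi$ as vertices. Two blocks with $\lambda(V)<\lambda(W)$ are adjacent if and only if $V$ enters $W$.
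\end{defn}

Thus crossing blocks are always adjacent, and blocks with disjoint hulls never are. A nested pair is adjacent when its inner member comes first. Consequently
\begin{equation}
\label{edgeless}
(\pi,\lambda)\text{ is a monotone partition}\iff G(\pi,\lambda)\text{ has no edges}.
\end{equation}
Below, $\mathbb P$ and $\mathbb E$ refer to a uniformly random ordering $\lambda$, and $\chi_G$ is the chromatic polynomial of a graph $G$.

\begin{prop}\label{prop:chromatic}
For every integer $s\geq1$,
$$
\phi^{\circledast s}(w)=\sum_{\pi\in\Part_n}\mathbb E\big[\chi_{G(\pi,\lambda)}(s)\big]\,\rho_\pi(w).
$$
\end{prop}

\begin{proof}
By \eqref{mc} and \eqref{edgeless}, for every $S\subseteq[n]$,
$$
\phi(a_S)=\sum_{\pi\text{ partition of }S}\mathbb P\big[G(\pi,\lambda)\text{ has no edges}\big]\,\rho_\pi(w).
$$
Here we used that entering depends only on the relative order of the elements involved. Now $\phi^{\circledast s}(w)$ is the sum of $\prod_i\phi(a_{S_i})$ over all decompositions $[n]=S_1\sqcup\cdots\sqcup S_s$, empty parts allowed. Choosing such a decomposition and a partition of each $S_i$ is the same as choosing $\pi\in\Part_n$ and a colouring $f:\pi\to[s]$. So the coefficient of $\rho_\pi(w)$ is
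$$
\sum_{f:\pi\to[s]}\ \prod_{i=1}^s\mathbb P\big[G(f^{-1}(i),\lambda_i)\text{ has no edges}\big],
$$
where $\lambda_i$ is a uniform ordering of $f^{-1}(i)$.

A uniform ordering $\lambda$ of $\pi$ induces independent uniform orderings $\lambda_i$ of the colour classes. Moreover, $G(f^{-1}(i),\lambda_i)$ is then the subgraph of $G(\pi,\lambda)$ induced on the $i$-th class. The product above is therefore the probability that $f$ is a proper colouring of $G(\pi,\lambda)$. Summing over $f$ gives the result.
\end{proof}

\section{Linear coefficients of chromatic and order polynomials}
\label{sec:linear}

\subsection{Acyclic orientations}

For a graph $G$ with $d$ vertices, put $\ori(G):=(-1)^{d-1}\chi_G'(0)$. We use the following classical result of Greene and Zaslavsky.

\begin{thm}\cite{GZ}\label{thm:GZ}
For any vertex $v$ of $G$, the number of acyclic orientations of $G$ whose only source is $v$ equals $\ori(G)$.
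\end{thm}

In particular $\ori(G)\geq0$. Deletion and contraction give $\ori(G)=\ori(G\setminus e)+\ori(G/e)$, so adding edges does not decrease $\ori$. One has $\ori(G)=0$ if $G$ is disconnected, $\ori(G)=1$ if $G$ is a tree, and $\ori(G)=(d-1)!$ if $G$ is complete. For connected $G$ it follows that $\ori(G)\geq1$. In that case $\ori(G)$ is the value $T_G(1,0)$ of the Tutte polynomial.

\subsection{A bound for Murua's coefficients}

Since $\pi$ usually denotes a partition, we write $\theta$ for the number $2\pi=6.28\ldots$ in all proofs. Euler's formula $B_{2j}=(-1)^{j+1}2\zeta(2j)(2j)!\,\theta^{-2j}$ implies, for all $j\geq0$,
\begin{equation}
\label{bernoulli}
\frac{|B_j|}{j!}\leq\frac4{\theta^j},\qquad
\frac{B_j}{j!}=-\frac{2\cos(\theta j/4)}{\theta^j}+O\big((2\theta)^{-j}\big).
\end{equation}

\begin{lem}\label{lem:omega}
Let $t$ be a rooted tree with $d\geq2$ vertices, of which $r$ are not leaves. Let $v$ be a vertex other than the root, with $j\geq0$ children, all of them leaves. Then
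$$
|\omega(t)|\leq8^r\Big(\frac1{j+1}+\frac1{d-1-j}\Big)\frac{(d-1)!}{\theta^{d-1}}.
$$
\end{lem}

\begin{proof}
Define linear maps on polynomials by
$$
\mathsf J(y^i):=\sum_{l=1}^{i+1}\frac{i!}{l!}\,y^l,\qquad \mathsf L(y^i):=i!.
$$
Note that $\mathsf L(f)$ is the coefficient of $y$ in $\mathsf Jf$. Put $Q_t:=y$ if $t$ is a single vertex, and $Q_t:=\mathsf J(Q_{t_1}\cdots Q_{t_m})$ if $t$ has branches $t_1,\ldots,t_m$.

Say that $F$ majorizes $f$ if each coefficient of $F$ is at least the absolute value of the corresponding coefficient of $f$. By \eqref{faulhaber} and \eqref{bernoulli}, if $F(\theta x)$ majorizes $f(x)$, then $4\theta^{-1}(\mathsf JF)(\theta x)$ majorizes $(\mathsf Sf)(x)$. A single vertex has $P_t(x)=\theta^{-1}Q_t(\theta x)$. By \eqref{orderrec} and induction, $4^r\theta^{-d}Q_t(\theta x)$ therefore majorizes $P_t(x)$. Taking linear coefficients gives
\begin{equation}
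\label{major}
|\omega(t)|\leq4^r\theta^{1-d}\Lambda(t),\qquad \Lambda(t):=\mathsf L(Q_{t_1}\cdots Q_{t_m}).
\end{equation}

For $s,i\geq0$ we have
\begin{equation}
\label{key}
\begin{split}
\mathsf L\big(y^s\,\mathsf J(y^i)\big)&\leq i!\,s!\sum_{l=0}^{i+1}\binom{s+l}{s}
=i!\,s!\binom{s+i+2}{s+1}\\
&=\Big(\frac1{i+1}+\frac1{s+1}\Big)(s+i+1)!.
\end{split}
\end{equation}
Hence $\mathsf L(f_1\cdot\mathsf Jf_2)\leq2\,\mathsf L(f_1\cdot y\cdot f_2)$ whenever $f_1,f_2$ have non-negative coefficients.

Suppose that $u$ is a child of the root and is not a leaf. Let $t'$ be obtained by reattaching the children of $u$ to the root, so that $u$ becomes a leaf. The last inequality says that $\Lambda(t)\leq2\Lambda(t')$.

If $j=0$, then $r-1$ such moves lead to a root with $d-1$ leaves, whence $\Lambda(t)\leq2^{r-1}(d-1)!$.

If $j\geq1$, apply the move only to vertices $u\neq v$. This is possible as long as there is a non-leaf other than $v$ and the root, because such a vertex is not a descendant of $v$. After $r-2$ moves the root carries $v$ and $d-2-j$ leaves, and $v$ still carries its $j$ leaves. Then \eqref{key} with $i=j$ and $s=d-2-j$ gives
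$$
\Lambda(t)\leq2^{r-2}\Big(\frac1{j+1}+\frac1{d-1-j}\Big)(d-1)!.
$$
In both cases the lemma follows from \eqref{major}.
\end{proof}

\section{Relations among classical, monotone, free and boolean cumulants}
\label{sec:relations}

The map $W$ of Theorem \ref{thm:EP} comes from a flow: $W(\alpha)$ is the value at $t=1$ of the solution of $\dot x_t=\alpha+\alpha\rhd x_t$ with $x_0=0$. Its classical counterpart is defined as follows.

\begin{defn}
For $\alpha,x\in g(A)$ and $w=a_1\cdots a_n$, set
$$
(\alpha\diamond x)(w):=\sum_{\emptyset\neq Y\subseteq[n]}\alpha(a_Y)\sum_\sigma x_\sigma(w).
$$
Here $\sigma$ runs over the partitions of $[n]\setminus Y$ all of whose blocks enter $Y$, and the inner sum is $1$ for $Y=[n]$. Let $W^{cl}(\alpha)$ be the value at $t=1$ of the solution of
\begin{equation}
\label{flow}
\dot x_t=\alpha\diamond(-x_t),\qquad x_0=0.
\end{equation}
\end{defn}

The right-hand side of \eqref{flow}, evaluated on a word, involves $x_t$ only on shorter words. So the solution exists, is unique, and is polynomial in $t$ on each word.

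For a partition $\pi$, put
\begin{equation}
\label{gamma}
\gamma(\pi):=\frac1{|\pi|!}\sum_\lambda\ori\big(G(\pi,\lambda)\big),
\end{equation}
the sum being over all orderings. By Theorem \ref{thm:GZ}, $|\pi|!\,\gamma(\pi)$ is the number of pairs consisting of an ordering $\lambda$ and an acyclic orientation of $G(\pi,\lambda)$ whose only source is the block containing $1$.

Let $G^{cr}(\pi)$ be the graph joining the blocks that cross, and $\tilde G(\pi)$ the graph joining the blocks whose hulls meet. The partition $\pi$ is irreducible if and only if $\tilde G(\pi)$ is connected.

\begin{thm}\label{thm:main}
Let $c,\rho,\kappa,\beta$ be the classical, monotone, free and boolean cumulants of $(A,\phi)$.
\begin{enumerate}
\item[(i)] One has $c=W^{cl}(\rho)=W^{cl}(\Omega'(\kappa))=W^{cl}(-\Omega'(-\beta))$.
\item[(ii)] For every word $w=a_1\cdots a_n$,
\begin{equation}
\label{missing}
c(w)=\sum_{\pi\in\Part_n^{irr}}(-1)^{|\pi|-1}\gamma(\pi)\,\rho_\pi(w).
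\end{equation}
\item[(iii)] If $\pi$ is reducible, then $\gamma(\pi)=0$. If $\pi$ is irreducible with $d$ blocks, then
$$
\max\big\{3^{-d/3},\,\ori(G^{cr}(\pi))\big\}\leq\gamma(\pi)\leq\ori(\tilde G(\pi))\leq(d-1)!.
$$
The value $(d-1)!$ is attained for every $d$, and $3^{-d/3}$ is attained whenever $3$ divides $d$.
\end{enumerate}
\end{thm}

We look at low degrees first. Two crossing blocks have $\gamma=1$. An outer block containing $d-1$ blocks with pairwise disjoint hulls has $\gamma=1/d$, because the graph is a star if the outer block comes last and is disconnected otherwise. This covers all irreducible partitions with $n\leq4$. For a single variable, \eqref{missing} then reads
$$
c_3=h_3-\tfrac12h_1h_2,\qquad c_4=h_4-h_1h_3-\tfrac32h_2^2+\tfrac13h_1^2h_2.
$$
These agree with the moment formulas $m_3=h_3+\frac52h_1h_2+h_1^3$ and $m_4=h_4+3h_1h_3+\frac32h_2^2+\frac{13}3h_1^2h_2+h_1^4$.

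\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\Phi_t:=\exp^*(t\rho)$, let $\phi_t$ be its restriction to words, and put $c_t:=\log^\circledast(\phi_t)$. Then $c_0=0$ and $c_1=c$. We have $\dot\Phi_t=\Phi_t*\rho$. Since $\rho$ vanishes on the unit and on products, \eqref{conv} gives
$$
\dot\phi_t(w)=\sum_{Y\text{ non-empty interval}}\rho(a_Y)\,\phi_t(a_{[n]\setminus Y}).
$$
On the other hand, expanding $\phi_t=\exp^\circledast(c_t)$ yields
$$
\big(\phi_t\circledast(\rho\diamond(-c_t))\big)(w)
=\sum_{Y\neq\emptyset}\rho(a_Y)\sum_{\sigma}\prod_{V\in\sigma}\big(1-\mathbf 1_{V\text{ enters }Y}\big)\,c_t(a_V),
$$
where $\sigma$ now runs over all partitions of $[n]\setminus Y$.

If $Y$ is not an interval, then some block of every $\sigma$ enters $Y$, and the inner sum vanishes. If $Y$ is an interval, then no block enters $Y$, and the inner sum is $\phi_t(a_{[n]\setminus Y})$. Thus $\dot\phi_t=\phi_t\circledast(\rho\diamond(-c_t))$.

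As $\circledast$ is commutative, we also have $\dot\phi_t=\phi_t\circledast\dot c_t$. Since $\phi_t$ is invertible, $c_t$ solves \eqref{flow} with $\alpha=\rho$. Hence $c=W^{cl}(\rho)$, and Theorem \ref{thm:EP} gives the other two identities.

\smallskip

(ii) Both sides of the identity in Proposition \ref{prop:chromatic} are polynomials in $s$, and the left-hand side is $\exp^\circledast(sc)(w)$. Comparing coefficients of $s$ gives \eqref{missing} with the sum extended over all of $\Part_n$. For every $\lambda$,
\begin{equation}
\label{sandwich}
G^{cr}(\pi)\subseteq G(\pi,\lambda)\subseteq\tilde G(\pi).
\end{equation}
If $\pi$ is reducible, every $G(\pi,\lambda)$ is therefore disconnected, and $\gamma(\pi)=0$.

\smallskip

(iii) In view of \eqref{sandwich} and the monotonicity of $\ori$, only the bound $3^{-d/3}$ and the cases of equality remain.

Let $\pi$ be irreducible, with outer blocks $V_1,\ldots,V_s$. Every hull lies in the hull of an outer block, and two outer blocks whose hulls meet must cross. As $\tilde G(\pi)$ is connected, the outer blocks induce a connected subgraph of $G^{cr}(\pi)$.

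Assign each inner block to one outer block in which it is nested. This divides $\pi$ into groups of sizes $d_1,\ldots,d_s$, the $i$-th containing $V_i$. With probability $1/(d_1\cdots d_s)$, every $V_i$ comes last in its group. In that event $V_i$ is adjacent to all other members of its group, so $G(\pi,\lambda)$ is connected. Since $m\leq3^{m/3}$ for every positive integer $m$,
$$
\gamma(\pi)\geq\frac1{d_1\cdots d_s}\geq3^{-d/3}.
$$

The pairwise crossing blocks $\{i,d+i\}$, $1\leq i\leq d$, have $\gamma=(d-1)!$. For $d=3s$, take the blocks $V_i=\{4i-4,4i+1\}$, $\{4i-2\}$ and $\{4i-1\}$ for $1\leq i\leq s$, and renumber their union in increasing order. Then $\tilde G(\pi)$ is a tree. The graph $G(\pi,\lambda)$ equals this tree if each $V_i$ comes after its two singletons, and it is disconnected otherwise. So $\gamma(\pi)=3^{-s}$.
\end{proof}

The numbers $\ori(G^{cr}(\pi))$ and $\ori(\tilde G(\pi))$ are the absolute values of the coefficients of $\kappa_\pi$ and $\beta_\pi$ in the expansions of $c$ found in \cite{JV} and \cite{AHLV}. So the monotone coefficient always lies between the free one and the boolean one. If $\pi$ has no nestings, all three graphs in \eqref{sandwich} coincide. Together with the value $1/d$ found above, this recovers the cases treated in \cite[Theorem 1.7]{AHLV}.

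The flow also gives a recursion without signs.

\begin{cor}
For every partition $\pi$,
$$
|\pi|\,\gamma(\pi)=\sum_{Y\in\pi}\ \sum_{\{\pi_1,\ldots,\pi_s\}}\gamma(\pi_1)\cdots\gamma(\pi_s).
$$
The inner sum runs over the divisions of the set of blocks $\pi\setminus\{Y\}$ into non-empty groups, each containing a block that enters $Y$.
\end{cor}

\begin{proof}
Formula \eqref{missing} applied to $t\rho$ gives $-c_t(w)=\sum_\pi(-t)^{|\pi|}\gamma(\pi)\rho_\pi(w)$. Substitute this into \eqref{flow} and compare the coefficients of $\rho_\pi(w)$. This is legitimate, because for linearly independent letters the values $\rho(a_S)$ can be prescribed arbitrarily.
\end{proof}

For instance, let $\pi=\{\{1,5\},\{2,4\},\{3\}\}$. The three choices of $Y$ contribute $\frac12+1$, $\frac12$ and $0$, so $\gamma(\pi)=\frac23$.

\section{Optimal bounds for monotone cumulants}
\label{sec:growth}

From now on $A$ is a unital $C^*$-algebra and $\phi$ is a state. Let $\|h_n\|$ be the supremum of $|h_n(a_1,\ldots,a_n)|$ over all such pairs $(A,\phi)$ and all $a_i$ of norm at most $1$. Let $\|h_n\|_{sa}$ be the same supremum over self-adjoint $a_i$. Let $\|h_n\|_{1}$ be the supremum over self-adjoint $a_1=\cdots=a_n$, which is the supremum of $|h_n|$ over all probability measures on $[-1,1]$.

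\begin{thm}\label{thm:growth}
As $n\to\infty$,
\begin{align}
\|h_n\|&=\big(e^{2\pi}+(-1)^ne^{-2\pi}+O(n^{-1/2})\big)\frac{(n-2)!}{(2\pi)^{n-2}},\label{g1}\\
\|h_n\|_{sa}&=\big(2+O(n^{-1/2})\big)\frac{(n-2)!}{(2\pi)^{n-2}},\label{g2}\\
\|h_n\|_{1}&=\Big(\frac{2g_n}{e}+O(n^{-1/2})\Big)\frac{(n-3)!}{(2\pi)^{n-2}}.\label{g3}
\end{align}
Here $g_n=2$ for even $n$, and $g_n=\max_{|x|\leq1}(1-x)|\sin2\pi x|\approx1.757$ for odd $n$. In each case the supremum is attained, up to the error term, by $2\times2$ matrices.
\end{thm}

Throughout this section $n\geq3$, the $a_i$ are contractions, and all implied constants are absolute. We put
$$
N:=n-2,\qquad I:=\{2,\ldots,n-1\},\qquad \Gamma_N:=N!/\theta^N.
$$

\subsection{Reduction to trees of height at most one}

We work in the GNS representation $(\mathcal H,\xi)$ of $\phi$. Let $q$ be the orthogonal projection onto $\xi^\perp$. We use the well-known formula
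\begin{equation}
\label{GNS}
\beta(a_1\cdots a_n)=\langle a_1qa_2q\cdots qa_n\xi,\xi\rangle.
\end{equation}
To see it, insert $1=q+(1-q)$ between consecutive factors of a moment and expand. The result is the boolean relation in \eqref{mc}.

Set $m_i:=|\phi(a_i)|$ and $s_i:=(1-m_i^2)^{1/2}$. The vectors $qa_i\xi$ and $qa_i^*\xi$ have norm at most $s_i$. Hence
\begin{equation}
\label{betabound}
|\beta(a_V)|\leq s_{\min V}\,s_{\max V}\qquad\text{whenever }|V|\geq2.
\end{equation}

Let $h_n^0$ be the part of the sum \eqref{magnus} that comes from partitions whose inner blocks are all singletons:
\begin{equation}
\label{h0}
h_n^0:=\sum_{M\subseteq I}B_{N-|M|}\,\beta(a_1a_Ma_n)\prod_{i\in I\setminus M}\phi(a_i).
\end{equation}

\begin{prop}\label{prop:reduction}
One has $h_n(a_1,\ldots,a_n)-h_n^0=O(\Gamma_NN^{-1/2})$. If $a_1=\cdots=a_n$, the difference is $O(\Gamma_NN^{-3/2})$.
\end{prop}

\begin{proof}
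Let $\pi\in\NC_n^{irr}$ have $p\geq1$ inner blocks that are not singletons. We attach to it three data:
\begin{itemize}
\item the set $M\subseteq I$ of all elements that are neither the minimum nor the maximum of their block;
\item the set $E\subseteq I\setminus M$ of the $2p$ minima and maxima of those $p$ blocks;
\item the well-formed word $D$ of $2p$ parentheses that records which elements of $E$ are minima and which are maxima.
\end{itemize}
These data determine $\pi$. Indeed, $D$ matches minima with maxima, an element of $M$ belongs to the innermost block whose hull contains it, and the other elements of $I$ are singletons. There are at most $4^p$ words $D$.

Put $l:=|M|$ and $u:=N-l$, so that $u\geq2p$. The tree $\tau(\pi)$ has $u-p+1$ vertices, at most $p+1$ of which are not leaves. Let $V$ be the block given by the first adjacent pair ``$(\,)$'' in $D$. Its children are singletons. Their number $j$ is the number of elements of $I\setminus M$ strictly between $\min V$ and $\max V$, so $0\leq j\leq u-2p$. Lemma \ref{lem:omega} and \eqref{betabound} give
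$$
|\omega(\tau(\pi))\beta_\pi(w)|\leq8^{p+1}\frac{(u-p)!}{\theta^{u-p}}\,\varepsilon_E\,x_E,
$$
where
$$
\varepsilon_E:=\frac1{j+1}+\frac1{u-p-j},\qquad
x_E:=s_1s_n\prod_{i\in E}s_i\prod_{i\in I\setminus(M\cup E)}m_i.
$$

Fix $M$ and $D$, and let $E$ run over the subsets of $I\setminus M$ with $2p$ elements. For given $j$, the set $E$ is determined by its $2p-1$ elements other than $\max V$. Therefore
$$
\sum_E\varepsilon_E^2\leq4\zeta(2)\binom u{2p-1}\leq\frac{7u^{2p-1}}{(2p-1)!},
\qquad
\sum_Ex_E^2\leq\prod_{i\in I\setminus M}(s_i^2+m_i^2)=1.
$$
Apply the Cauchy--Schwarz inequality to $\sum_E\varepsilon_Ex_E$, and then sum over $D$, $M$ and $p$. We have
$$
(u-p)!\leq u!\,(2/u)^p,\qquad \binom Nl\frac{u!}{\theta^u}=\Gamma_N\frac{\theta^l}{l!}.
$$
It follows that
\begin{equation}
\label{remainder}
|h_n-h_n^0|\leq8\sqrt7\;\Gamma_N\sum_{p\geq1}\frac{(64\theta)^p}{\sqrt{(2p-1)!}}\ \sum_{l=0}^{N-1}\frac{\theta^l}{l!}\,(N-l)^{-1/2}.
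\end{equation}
The series in $p$ converges. Since $(N-l)(l+1)\geq N$, the sum over $l$ is $O(N^{-1/2})$. This proves the first assertion.

Suppose now that all $a_i$ are equal, and write $m,s$ for $m_i,s_i$. The binomial expansion of $(s^2+m^2)^{u+2}=1$ gives
$$
\sum_Ex_E^2=\binom u{2p}(s^2)^{2p+2}(m^2)^{u-2p}
\leq\binom u{2p}\Big/\binom{u+2}{2p+2}\leq\Big(\frac{4p}u\Big)^2.
$$
Each term of \eqref{remainder} thus acquires a further factor $4p/(N-l)$, and the same argument gives the second assertion.
\end{proof}

\subsection{The leading term}

Let $y_l$ be the average of $\beta(a_1a_Ma_n)\prod_{i\in I\setminus M}\phi(a_i)$ over the sets $M\subseteq I$ with $l$ elements. Then $|y_l|\leq1$ and $h_n^0=\sum_l\binom NlB_{N-l}\,y_l$. By \eqref{bernoulli},
\begin{equation}
\label{lead}
h_n^0=-2\Gamma_N\big(Z+O(2^{-N})\big),\qquad
Z:=\sum_{l=0}^N\cos\Big(\frac{\theta(N-l)}4\Big)\frac{\theta^l}{l!}\,y_l.
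\end{equation}
We shall also use that, uniformly for complex $|z|\leq1$,
\begin{equation}
\label{cos}
\sum_{l=0}^N\cos\Big(\frac{\theta(N-l)}4\Big)\frac{(\theta z)^l}{l!}=\cos\big(\theta(z-N/4)\big)+O(2^{-N}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
\emph{Lower bounds in \eqref{g1} and \eqref{g2}.} Let $A=M_2(\mathbb C)$, and let $\phi$ be the upper left entry. For $|z|\leq1$, take
$$
a_1=a_n=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
a_i=\begin{pmatrix}1&0\\0&z\end{pmatrix}\quad(i\in I).
$$
Then $s_i=0$ for $i\in I$, so $h_n=h_n^0$ by \eqref{betabound}. Also $y_l=z^l$ by \eqref{GNS}. Thus $h_n$ is exactly the Bernoulli polynomial $B_N(z)$, and
$$
h_n=-2\Gamma_N\big(\cos(\theta(z-N/4))+O(2^{-N})\big).
$$
For $z=\iu$, the cosine has modulus $\cosh\theta$ if $N$ is even and $\sinh\theta$ if $N$ is odd. It has modulus $1$ for $z=0$ if $N$ is even, and for $z=1/4$ if $N$ is odd. In the last two cases the matrices are self-adjoint.

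\smallskip

\emph{Upper bound in \eqref{g1}.} Only the terms with $l\equiv N\pmod2$ contribute to $Z$. Hence $2|Z|\leq e^\theta+(-1)^Ne^{-\theta}$, and Proposition \ref{prop:reduction} gives the bound.

\smallskip

\emph{Upper bound in \eqref{g2}.} Let the $a_i$ be self-adjoint, and let $b_i$ be the restriction of $qa_iq$ to $q\mathcal H$. By \eqref{GNS},
\begin{align*}
f(x)&:=\big\langle(b_2+\phi(a_2)x)\cdots(b_{n-1}+\phi(a_{n-1})x)\,qa_n\xi,\ qa_1\xi\big\rangle\\
&\phantom{:}=\sum_{l=0}^N\binom Nly_l\,x^{N-l}.
\end{align*}
Integrating term by term gives
$$
2\Gamma_NZ=\int_0^\infty e^{-t}\big(f(\iu t/\theta)+f(-\iu t/\theta)\big)\,dt.
$$
Each $b_i$ is a self-adjoint contraction and $\phi(a_i)\in[-1,1]$. So at $x=\pm\iu t/\theta$, every factor in the definition of $f$ has norm at most $(1+t^2/\theta^2)^{1/2}$. Therefore
$$
|Z|\leq\frac1{N!}\int_0^\infty e^{-t}(\theta^2+t^2)^{N/2}\,dt.
$$
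For $t\geq N/10$ we have $(\theta^2+t^2)^{N/2}\leq t^Ne^{50\theta^2/N}$. For $t\leq N/10$ and large $N$ we have $(\theta^2+t^2)^{N/2}\leq(N/9)^N\leq(e/9)^NN!$. Thus $|Z|\leq1+O(1/N)$, and Proposition \ref{prop:reduction} again gives the bound.

\smallskip

\emph{Proof of \eqref{g3}.} Let $a_i=a=a^*$ for all $i$. Replacing $a$ by $-a$ if necessary, we may assume $m:=\phi(a)\geq0$. Let $b$ be the restriction of $qaq$ to $q\mathcal H$, and let $\nu$ be its spectral measure at the vector $v:=qa\xi$. Then $\nu$ is supported in $[-1,1]$ and has mass at most $1-m^2$. By \eqref{GNS}, $y_l=m^{N-l}\int x^l\,d\nu$.

The binomial theorem gives $\binom{j+2}2(1-m)^2m^j\leq1$ for all $j\geq0$. So, for $0\leq l\leq N$,
$$
(1-m^2)(m^{N-l}-m^N)\leq2l(1-m)^2m^{N-l}\leq\frac{4l}{(N-l+1)^2}\leq\frac{4l(l+1)^2}{N^2}.
$$
We may therefore replace $m^{N-l}$ by $m^N$ in $Z$ at a cost of $O(N^{-2})$. By \eqref{lead}, \eqref{cos} and Proposition \ref{prop:reduction},
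\begin{equation}
\label{univ}
h_n=-2\Gamma_N\Big(m^N\int\cos\big(\theta(x-N/4)\big)\,d\nu(x)+O(N^{-3/2})\Big).
\end{equation}

For $\delta>0$, put $\eta:=\xi+(1+\delta-b)^{-1}v$. Since $a\leq1$,
$$
0\leq\langle(1+\delta-a)\eta,\eta\rangle=1+\delta-m-\int\frac{d\nu(x)}{1+\delta-x}.
$$
Letting $\delta\to0$ gives $\nu(\{1\})=0$ and $\int(1-x)^{-1}d\nu\leq1-m$. Observe that, for either parity of $n$,
$$
g_n=\max_{|x|\leq1}(1-x)\big|\cos(\theta(x-N/4))\big|.
$$
So the integral in \eqref{univ} has modulus at most $g_n(1-m)$. Since $(1-m)m^N\leq1/(eN)$ and $\Gamma_N/N=(n-3)!/\theta^{n-2}$, the upper bound in \eqref{g3} follows.

For the lower bound, take $m=1-1/N$. Choose $x\in[-m,1]$ within $1/N$ of a point where the maximum $g_n$ is attained. With $\phi$ the upper left entry, let
$$
a=\begin{pmatrix}m&\sqrt{(1-m)(1-x)}\\ \sqrt{(1-m)(1-x)}&x\end{pmatrix}.
$$
Its eigenvalues are $1$ and $m+x-1\in[-1,1]$, so it is a self-adjoint contraction. Here $\nu=(1-m)(1-x)\delta_x$. The main term inside the parentheses in \eqref{univ} then has modulus $g_n/(eN)+O(N^{-2})$, which completes the proof.
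\end{proof}

The examples used for \eqref{g1} and \eqref{g2} involve only two fixed matrices once $z$ is chosen. So the generating series of their monotone cumulants has radius of convergence zero, although their free and boolean series converge. The leading constants in Theorem \ref{thm:growth} are exact, but we do not claim that the error term $O(n^{-1/2})$ is optimal.

\end{document}
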